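\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}

\title{\sc A sharp De Giorgi-type theorem in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study bounded entire solutions of the Allen--Cahn equation in $\R^N$, $N\ge 8$, and show that {\it a solution lying strictly below its translates by $N-7$ linearly independent vectors is one-dimensional.} The number $N-7$ is optimal, and no monotonicity, energy bound or condition at infinity is assumed. The main new step holds in all dimensions and for all $C^1$ nonlinearities: a bounded solution of $\Delta u+f(u)=0$ which lies strictly below a single one of its translates is monotone in the direction of that translation.
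\end{abstract}

\section{Introduction and main results}

Let $u:\R^N\to[-1,1]$ be a smooth solution of the Allen--Cahn equation
\begin{equation}\label{AC}
\Delta u+u-u^3=0\qquad\text{in }\R^N .
\end{equation}
We call $u$ \emph{planar} if $u(x)=\tanh\big((e\cdot x-c)/\sqrt2\big)$ for some unit vector $e$ and some $c\in\R$. We call it \emph{stable} if $\int|\nabla\varphi|^2+(3u^2-1)\varphi^2\ge0$ for all $\varphi\in C_c^\infty(\R^N)$.

De Giorgi \cite{DG} conjectured that $\partial_Nu>0$ forces $u$ to be planar when $N\le8$. This was proved by Ghoussoub and Gui \cite{GG} for $N=2$, by Ambrosio and Cabr\'e \cite{AC} for $N=3$, and by Savin \cite{Sav} for $N\le8$ under the additional assumption that $u\to\pm1$ as $x_N\to\pm\infty$. The recent preprint \cite{OAI} removes this assumption by proving that
\begin{equation}\label{stable7}
\text{\it every stable solution $v:\R^7\to[-1,1]$ of \eqref{AC} is planar or $\equiv\pm1$.}
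\end{equation}
For $N\ge9$ the conclusion fails, by the example of del Pino, Kowalczyk and Wei \cite{dPKW}. Symmetry is known in every dimension under stronger hypotheses, for instance when the limits $\pm1$ are uniform \cite{BBG,BHM,F99}, or when $u$ is monotone along a whole open cone of directions \cite{BBG}.

Two questions are left open by these results. How many directions of monotonicity are needed when $N\ge9$? And is monotonicity needed at all, or is it enough that $u$ be ordered with respect to finitely many of its translates, as in the theory of Moser \cite{Mos} and Bangert \cite{Ban}? As far as we know, the second question has not been answered even for $N\le8$. Our main theorem answers both.

\begin{theorem}\label{main}
Let $k=\max\{1,N-7\}$ and let $u:\R^N\to[-1,1]$ solve \eqref{AC}. Suppose that there are linearly independent vectors $a_1,\dots,a_k$ such that
\begin{equation}\label{order}
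u(x+a_i)\ge u(x)\qquad\text{for all }x\in\R^N,\quad i=1,\dots,k.
\end{equation}
\begin{itemize}
\item[(i)] If some $a_i$ is not a period of $u$, then $u$ is planar.
\item[(ii)] If all the $a_i$ are periods of $u$ and $u$ is stable, then $u$ is planar or $u\equiv\pm1$.
\end{itemize}
\end{theorem}

Thus, for $N\le8$, the hypothesis $\partial_Nu>0$ of De Giorgi can be replaced by the single inequality $u(x+e_N)>u(x)$. For $N\ge9$, a solution with $\partial_Nu>0$ is planar as soon as $N-8$ of the slopes $\partial_ju/\partial_Nu$, $j<N$, have an upper or a lower bound. To see this, apply (i) to $e_N$ and to the vectors $Ke_N\pm e_j$, with $K$ large.

The number $N-7$ cannot be lowered. Let $U$ be the non-planar solution in $\R^9$ with $\partial_9U>0$ from \cite{dPKW}. For $N\ge9$, the function $U(x_1,\dots,x_9)$ satisfies \eqref{order} with strict inequalities for the $N-8$ vectors $e_9,\ e_9+e_{10},\dots,e_9+e_N$. Similarly, the non-planar minimizers in $\R^8$ of Liu, Wang and Wei \cite{LWW} give stable solutions in $\R^N$ with $N-8$ independent periods. Stability cannot be omitted in (ii), as the two-dimensional saddle solution \cite{DFP} shows for $N\ge3$.

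The new ingredient is the next theorem, in which neither the dimension nor the nonlinearity is restricted.

\begin{theorem}\label{mono}
Let $N\ge1$ and $f\in C^1(\R)$, and let $u\in C^2(\R^N)$ be a bounded solution of
\begin{equation}\label{semi}
\Delta u+f(u)=0\qquad\text{in }\R^N.
\end{equation}
Suppose that $u(\cdot+a)\ge u$ and $u(\cdot+a)\not\equiv u$ for some $a\in\R^N$. Then
\[
a\cdot\nabla u>0\qquad\text{in }\R^N .
\]
Moreover, $b\cdot\nabla u\ge0$ in $\R^N$ for every vector $b$ such that $u(\cdot+b)\ge u$.
\end{theorem}

In other words, the set of vectors $b$ with $u(\cdot+b)\ge u$ is either the group of periods of $u$ or the convex cone of its directions of monotonicity. Consequently, any theorem on bounded monotone solutions of \eqref{semi} holds under the weaker hypothesis. An example is the one-dimensional symmetry for $N\le3$ and arbitrary $f$, see \cite{AAC}.

Theorem \ref{mono} is proved by the sliding method of Berestycki and Nirenberg \cite{BN}. In unbounded domains that method usually needs information at infinity, together with a sign condition on $f'$ near the limiting values. We need neither, because the set where the ordering could fail contains no segment $[x,x+a]$, and a maximum principle holds on such sets (Proposition \ref{MP}).

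Theorem \ref{mono} does not depend on \cite{OAI}. Theorem \ref{main} uses \eqref{stable7} as a quoted result, so it is not a new proof of De Giorgi's conjecture. Once monotonicity is available, its proof combines known techniques: the minimality of monotone solutions \cite{AAC,JM}, Savin's flatness theorem \cite{Sav}, and the splitting of blow-down cones by which Farina \cite{F} obtained the count $N-7$ for entire minimal graphs.

\section{Proofs}

We begin with Theorem \ref{mono}. The auxiliary Propositions \ref{MP}--\ref{sets} are stated and proved at the end of the section.

\begin{proof}[Proof of Theorem \ref{mono}]
For $t\in\R$ set $u_t(x)=u(x+ta)$ and
\[
c_t(x)=\int_0^1f'\big((1-\theta)u(x)+\theta u_t(x)\big)\,d\theta ,
\]
so that
\begin{equation}\label{diff}
\Delta(u_t-u)+c_t\,(u_t-u)=0\qquad\text{in }\R^N .
\end{equation}
Let $M$ be the maximum of $|f'|$ on $[\inf u,\sup u]$. Then $c_t$ is continuous and $|c_t|\le M$. By interior estimates $\nabla u$ is bounded, and $f'$ is uniformly continuous on the range of $u$. Hence, for every $\tau$,
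\begin{equation}\label{close}
\|c_t-c_\tau\|_{L^\infty(\R^N)}\to0\qquad\text{as }t\to\tau .
\end{equation}
By \eqref{diff} and the strong maximum principle, $u_1>u$ everywhere.

Consider the average
\[
\bar u(x)=\int_0^1u(x+sa)\,ds .
\]
It satisfies $a\cdot\nabla\bar u=u_1-u>0$. Therefore, for all $x\in\R^N$ and all $t>0$,
\begin{equation}\label{mean}
\int_0^1(u-u_t)(x+sa)\,ds=\bar u(x)-\bar u(x+ta)<0 .
\end{equation}
So, for every $t>0$, the function $u-u_t$ is negative at some point of each segment $[x,x+a]$.

Now let
\[
S=\{\,t>0\ :\ u_t\ge u\ \text{ in }\R^N\,\}.
\]
This set contains $1$ and is closed in $(0,\infty)$. We claim that it is also open. Let $\tau\in S$ and $w=u_\tau-u\ge0$. By \eqref{mean}, $w$ does not vanish identically, so \eqref{diff} gives
\[
w>0,\qquad \Delta w+c_\tau w=0\qquad\text{in }\R^N.
\]
Let $\delta=\delta(N,M,|a|)>0$ be the constant of Proposition \ref{MP}. By \eqref{close}, for all $t>0$ close to $\tau$ we have $|c_t-c_\tau|\le\delta$. The bounded function $g=u-u_t$ then satisfies
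\[
\Delta g+(c_\tau+\delta)g=(c_\tau+\delta-c_t)\,g\ge0\qquad\text{in }\{g>0\}.
\]
By \eqref{mean}, $g$ is negative somewhere on each segment $[x,x+a]$. Proposition \ref{MP} yields $g\le0$, that is, $t\in S$. This proves the claim.

Since $(0,\infty)$ is connected, $S=(0,\infty)$. Letting $t\to0^+$ we find $p:=a\cdot\nabla u\ge0$. The function $p$ is a weak solution of $\Delta p+f'(u)p=0$, and it is not identically zero because $u_1>u$. By Harnack's inequality, $p>0$.

Finally, suppose that $u(\cdot+b)\ge u$. For every integer $m\ge1$ we have
\[
u(x+a+mb)\ge u(x+a)>u(x).
\]
The first part of the theorem, applied to the vector $a+mb$, gives $(a+mb)\cdot\nabla u>0$. Dividing by $m$ and letting $m\to\infty$, we obtain $b\cdot\nabla u\ge0$.
\end{proof}

We turn to the main result. We set
\[
J(v;B)=\int_B\tfrac12|\nabla v|^2+\tfrac14(1-v^2)^2 ,
\]
and we call a solution $u$ of \eqref{AC} a \emph{minimizer} if $J(u;B)\le J(v;B)$ for every ball $B$ and every $v\in u+H^1_0(B)$. We use the following two facts about a minimizer $u$ with $|u|\le1$ and $u(0)=0$.

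\begin{itemize}
\item[(A)] (Modica \cite{Mod}, Caffarelli--C\'ordoba \cite{CC}; see also \cite[Section 2]{Sav}.) There are $R_j\to\infty$ and a set $E$ of least perimeter in $\R^N$, with $0\in\partial E$, such that
\[
u(R_j\,\cdot)\to{\bf 1}_E-{\bf 1}_{\R^N\setminus E}\qquad\text{in }L^1_{loc}(\R^N).
\]
Every compact set disjoint from $\partial E$ is disjoint from $R_j^{-1}\{u=0\}$ for large $j$.
\item[(B)] (Savin \cite{Sav}; see also \cite{W}.) If there are $R_j\to\infty$, $\theta_j=o(R_j)$ and a unit vector $\xi$ such that
\[
\{u=0\}\cap B_{R_j}\subset\{|x\cdot\xi|\le\theta_j\},
\]
then $u$ is planar. This holds in every dimension.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{main}]
If $N<8$ we regard $u$ as a function on $\R^8$, which preserves all the hypotheses. So we may assume that $N\ge8$ and $k=N-7$. Let $V$ be the span of $a_1,\dots,a_k$. Then $V^\perp$ has dimension $7$.

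\medskip\noindent
\emph{Step 1. A stable solution $v:\R^N\to[-1,1]$ which is invariant under all translations in $V$ is planar or $\equiv\pm1$.}

Write $x=(y,z)\in V^\perp\times V$. Fix $\varphi\in C_c^\infty(V^\perp)$ and $\chi\in C_c^\infty(V)$ with $\int\chi^2=1$. Testing stability with $\varphi(y)\chi(z/R)$ and dividing by $R^k$ gives
\[
\int_{V^\perp}\Big(|\nabla\varphi|^2+(3v^2-1)\varphi^2\Big)
+\frac1{R^2}\int_{V^\perp}\varphi^2\int_V|\nabla\chi|^2\ \ge\ 0 .
\]
Letting $R\to\infty$, we see that the restriction of $v$ to $V^\perp$ is stable. The assertion follows from \eqref{stable7}.

\medskip\noindent
\emph{Step 2. Proof of (ii).}

Since $u$ is stable, there is a smooth $w>0$ with $\Delta w+(1-3u^2)w=0$ in $\R^N$, see \cite[Theorem 1]{FCS}. The functions $g=\pm\,a_i\cdot\nabla u$ are bounded solutions of the same linear equation. They have mean zero on every segment $[x,x+a_i]$, because $a_i$ is a period of $u$. Proposition \ref{MP}, applied with both signs, gives $a_i\cdot\nabla u\equiv0$ for each $i$. We conclude by Step 1.

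\medskip\noindent
\emph{Step 3. In case (i), $u$ is a minimizer and changes sign.}

By Theorem \ref{mono},
\begin{equation}\label{dirs}
a_i\cdot\nabla u\ge0\quad(i=1,\dots,k),\qquad b\cdot\nabla u>0,\quad\text{where } b=a_1+\dots+a_k .
\end{equation}
The linearized equation has the positive solution $b\cdot\nabla u$, so $u$ is stable. The limits
\[
u^\pm(x)=\lim_{t\to\pm\infty}u(x+tb)
\]
exist by monotonicity, and the convergence holds in $C^2_{loc}$ by elliptic estimates. Hence $u^\pm$ are stable solutions of \eqref{AC}, and $u^-<u<u^+$.

The functions $a_i\cdot\nabla u^\pm$ are nonnegative by \eqref{dirs}. Their sum over $i$ is $b\cdot\nabla u^\pm=0$, so each of them vanishes. By Step 1, each of $u^\pm$ is planar or $\equiv\pm1$.

The constants $\pm1$ are minimizers, and therefore so are planar solutions, by Proposition \ref{minim}. Thus $u^\pm$ are minimizers, and a second application of Proposition \ref{minim} shows that $u$ is a minimizer.

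Since $u^-\not\equiv1$, the function $u^-$ is negative somewhere. Since $u^+\not\equiv-1$, the function $u^+$ is positive somewhere. Hence $u$ changes sign, and after a translation we may assume that $u(0)=0$.

\medskip\noindent
\emph{Step 4. Conclusion of (i).}

Let $R_j$ and $E$ be given by (A). By \eqref{dirs}, $u(R_j(x+ta_i))\ge u(R_jx)$ for all $t\ge0$. Passing to the limit we obtain, up to null sets,
\[
E+ta_i\subset E\qquad\text{for all }t\ge0,\quad i=1,\dots,N-7 .
\]
By Proposition \ref{sets}, $E$ is a half-space, and so $\partial E=\xi^\perp$ for some unit vector $\xi$. The last assertion of (A) now gives
\[
\{u=0\}\cap B_{R_j}\subset\{|x\cdot\xi|\le\theta_j\}\qquad\text{with }\theta_j=o(R_j).
\]
By (B), $u$ is planar.
\end{proof}

It remains to prove the three propositions. The first is related to the maximum principles for narrow domains of \cite{BN,Cab}. Here the domain may be large and the zero-order coefficient has no sign; a positive entire solution takes the place of these assumptions. The substitution $h/w$ used in the proof is the classical one, as in \cite{BCN,AC}.

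\begin{proposition}\label{MP}
Given $M\ge0$ and $a\in\R^N\setminus\{0\}$, there is $\delta=\delta(N,M,|a|)>0$ with the following property. Let $c$ be continuous with $|c|\le M$, and suppose that $\Delta w+cw=0$ has a positive solution $w\in C^2(\R^N)$. Let $g\in C^2(\R^N)$ be bounded and satisfy
\begin{equation}\label{sub}
\Delta g+(c+\delta)g\ge0\qquad\text{in }\{g>0\}.
\end{equation}
If every segment $[x,x+a]$ contains a point where $g\le0$, then $g\le0$ in $\R^N$.
\end{proposition}

\begin{proof}
By Harnack's inequality there is $H=H(N,M,|a|)$ such that $\max_Iw\le H\min_Iw$ on every segment $I=[x,x+a]$. Put
\[
\lambda=\frac1{H^2|a|^2},\qquad \delta=\frac\lambda2 .
\]
Let $\varphi$ be Lipschitz with compact support, and set $h=g_+\varphi$, where $g_+=\max\{g,0\}$.

On each segment $I$ the Lipschitz function $h/w$ vanishes somewhere. Denoting by $'$ the derivative with respect to arclength on $I$, the one-dimensional Poincar\'e inequality gives
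\[
\int_Ih^2\le\big(\max_Iw\big)^2|a|^2\int_I\big|(h/w)'\big|^2\le\frac1\lambda\int_Iw^2\big|(h/w)'\big|^2 .
\]
We divide each line parallel to $a$ into consecutive segments of this kind, sum, and integrate over $a^\perp$. This yields
\begin{equation}\label{gap}
\lambda\int h^2\le\int w^2\,|\nabla(h/w)|^2=\int\big(|\nabla h|^2-ch^2\big),
\end{equation}
where the equality is obtained by testing the equation for $w$ with $h^2/w$.

Next we multiply \eqref{sub} by $g_+\varphi^2$ and integrate by parts. Since
\[
\nabla g\cdot\nabla(g_+\varphi^2)=|\nabla h|^2-g_+^2|\nabla\varphi|^2\qquad\text{a.e.},
\]
we get
\begin{equation}\label{cacc}
\int\big(|\nabla h|^2-ch^2\big)\le\delta\int h^2+\int g_+^2|\nabla\varphi|^2 .
\end{equation}
Together, \eqref{gap} and \eqref{cacc} give
\[
\frac\lambda2\int g_+^2\varphi^2\le\int g_+^2|\nabla\varphi|^2 .
\]
Choose $\varphi=(e^{-\varepsilon|x|}-\eta)_+$ with $\varepsilon=\sqrt\lambda/2$, and let $\eta\to0^+$. Then
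\[
\frac\lambda2\int g_+^2e^{-2\varepsilon|x|}\le\frac\lambda4\int g_+^2e^{-2\varepsilon|x|}.
\]
The integrals are finite because $g$ is bounded. Hence $g_+\equiv0$.
\end{proof}

The second proposition is known, see \cite{AAC,JM}. We include the short argument.

\begin{proposition}\label{minim}
Let $u:\R^N\to[-1,1]$ solve \eqref{AC}, with $b\cdot\nabla u>0$ for some vector $b$. If the limits $u^\pm=\lim_{t\to\pm\infty}u(\cdot+tb)$ are minimizers, then so is $u$.
\end{proposition}

\begin{proof}
Fix a ball $B$, and let $v$ minimize $J(\cdot\,;B)$ in $u+H^1_0(B)$. Since $u<u^+$, the function $\max\{v,u^+\}$ is a competitor for $u^+$. Moreover
\[
J(\min\{v,u^+\};B)+J(\max\{v,u^+\};B)=J(v;B)+J(u^+;B).
\]
Hence $\min\{v,u^+\}$ also minimizes $J(\cdot\,;B)$ in $u+H_0^1(B)$. Arguing likewise with $u^-$, we may assume that $u^-\le v\le u^+$. Then $v$ is a classical solution, continuous on $\overline B$, and the strong maximum principle gives $u^-<v<u^+$ on $\overline B$.

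In particular $u(\cdot+tb)\ge v$ on $\overline B$ for large $t$. Let $t_0$ be the least $t\ge0$ with this property. If $t_0>0$, then $u(\cdot+t_0b)$ touches $v$ from above at some point of $\overline B$, while $u(\cdot+t_0b)>u=v$ on $\partial B$. This contradicts the strong maximum principle. So $v\le u$, and in the same way $v\ge u$.
\end{proof}

The last proposition is the dimension reduction of \cite{F}, written for directions that need not be orthogonal. It rests on the following fact, which is \cite[Proposition 2.1]{F} and goes back to \cite[Lemma 2.3]{GMM}: \emph{if $C\subset\R^N$, $N\ge2$, is a non-trivial cone of least perimeter and $C+a\subset C$ for some $a\ne0$, then $C$ is a half-space or a cylinder in the direction $a$.}

\begin{proposition}\label{sets}
Let $N\ge8$, and let $E\subset\R^N$ be a set of least perimeter with $0\in\partial E$. Suppose that $E+ta_i\subset E$ for all $t\ge0$, where $a_1,\dots,a_{N-7}$ are linearly independent. Then $E$ is a half-space.
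\end{proposition}

\begin{proof}
Along a sequence $\rho_j\to\infty$, the sets $\rho_j^{-1}E$ converge in $L^1_{loc}$ to a non-trivial cone $C$ of least perimeter, see \cite[Chapters 9 and 17]{G}. The hypothesis is invariant under dilations, so $C+a_i\subset C$ for every $i$.

If $C$ were not a half-space, it would be a cylinder in each direction $a_i$. We could then write $C=C'\times\operatorname{span}\{a_1,\dots,a_{N-7}\}$, where $C'$ is a non-trivial cone of least perimeter in $\R^7$. By Simons' theorem \cite{Sim}, $C'$ is a half-space, a contradiction. Hence $C$ is a half-space.

Let $\omega_{N-1}$ be the volume of the unit ball of $\R^{N-1}$. The function $\rho\mapsto\rho^{1-N}\operatorname{Per}(E;B_\rho)$ is nondecreasing. It is at least $\omega_{N-1}$, because $0\in\partial E$, and it tends to $\omega_{N-1}$ at infinity, because $C$ is a half-space. It is therefore constant. By the monotonicity formula $E$ is a cone, and so $E=C$.
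\end{proof}

\end{document}
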